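\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ent}{\mathcal E}

\title{The $L^1$ endpoint and non-tangential limits along monotone approaches in the infinite-dimensional polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sun, Lu, and Zu proved that the Poisson integral of a function in $L^p(\T^\infty)$, $p>1$, converges almost everywhere along every componentwise increasing radial approach. We show that this is false for $p=1$. Along the radii $1-e^{-s/n^2}$ it fails in every Orlicz class $L\,\omega(L)$ with $\omega(t)=o(\log\log t)$. The best weak type $(1,1)$ constant for $N$ increasing radius vectors lies between $c\log N/\log\log N$ and $C\log N$. For analytic functions, on the other hand, convergence holds in $H^p(\T^\infty)$ for all $0<p\le\infty$. It persists in non-tangential regions around the approach exactly when the apertures belong to $\ell^2$ for $p<\infty$, and to $c_0$ for $p=\infty$.
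\end{abstract}

\section{Introduction}

The Poisson integral of an integrable function on the circle tends to that function along almost every radius. Marcinkiewicz and Zygmund proved the same on a finite-dimensional torus when all the radii are equal; see \cite[Chapter XVII]{Zygmund}. With infinitely many variables the answer depends both on the class of functions and on the way in which the radii tend to $1$.

Aleman, Olsen, and Saksman \cite{AOS} considered the radii $(r,r^2,r^3,\ldots)$ and similar curves. They proved a weak type $(1,1)$ inequality and almost everywhere convergence for integrable functions whose spectrum lies in the union of the positive and negative cones. They also showed that unrestricted radial convergence fails in $H^\infty(\T^\infty)$, and their Question~4 asks what can be said about non-tangential approach in $H^p(\T^\infty)$.

Sun, Lu, and Zu \cite{SLZ} refined these counterexamples and found a general positive result. Call a sequence $r^{(s)}\in[0,1)^\infty$ a \emph{monotone approach} if it does not depend on the boundary point and $r_n^{(s)}\uparrow1$ as $s\to\infty$ for each $n$. Their Theorem~3.7 states that every monotone approach satisfies
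\begin{equation}\label{eq:SLZ}
 \Bigl\|\sup_{s}|P_{r^{(s)}}g|\Bigr\|_p\le\frac p{p-1}\|g\|_p,
 \qquad 1<p<\infty,
\end{equation}
and that $P_{r^{(s)}}g\to g$ almost everywhere for $g\in L^p(\T^\infty)$. They deduce radial convergence in $H^p(\T^\infty)$ for $1<p\le\infty$. We treat the remaining exponents.

Our main result is that the theorem fails in $L^1$, and by a definite margin. For the explicit approach $r_n^{(s)}=1-e^{-s/n^2}$ and any weight $\omega(t)=o(\log\log t)$, there is an integrable $g\ge0$ such that
\[
 \int_{\T^\infty}g\,\omega(g)\,dm_\infty<\infty,
 \qquad
 \limsup_{s\to\infty}P_{r^{(s)}}g=\infty\quad\text{almost everywhere};
\]
see Theorem~\ref{thm:main}. These radius vectors lie in $\ell^1$ and have decreasing components.

We also determine the size of the failure, up to a doubly logarithmic factor. Let $W_N$ be the least constant such that
\[
 \lambda\, m_\infty\Bigl(\max_{1\le s\le N}|P_{r^{(s)}}g|>\lambda\Bigr)\le W_N\|g\|_1
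\]
for all $\lambda>0$, all $g\in L^1(\T^\infty)$, and all $r^{(1)}\le\cdots\le r^{(N)}$ in $[0,1)^\infty$. Theorems~\ref{thm:main} and~\ref{thm:logN} give
\[
 c\,\frac{\log N}{\log\log N}\le W_N\le C\log N,\qquad N\ge3.
\]

Analytic functions behave differently. Theorem~\ref{thm:hardy} gives convergence along monotone approaches in $H^p(\T^\infty)$ for the whole range $0<p\le\infty$. It also characterizes the apertures of the non-tangential regions about such an approach in which convergence holds, and so gives an answer to Question~4 of \cite{AOS}. The $L^1$ theorem of \cite{AOS} extends to all monotone approaches (Corollary~\ref{cor:pluri}), and in this generality its spectral hypothesis cannot be dropped.

The inequality \eqref{eq:SLZ} comes from Rota's dilation \cite{Rota}, whose failure in $L^1$ for general self-adjoint Markov operators was shown by Ornstein \cite{Ornstein}. From Ornstein's example, as presented and developed by Tao \cite{Tao}, we take the idea of an induction in which the mass left by one copy of a function lowers the amplitude needed by the next. Their operators are built for the purpose, and can keep one part of the function inactive while another part spreads. Poisson operators commute and are translation invariant, so they act on all parts at once. The new ingredients are an induction step that also puts to use the mass displaced by this action, and a way of realizing resampling operators by Poisson kernels.

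For comparison, Spector and Stockdale \cite{SS} bound the weak type constant of the heat maximal operator on $\mathbb R^n$ by $C\log(1+n)$. A recent preprint \cite{WYZZZ} gives a doubly logarithmic bound and a dimension-free estimate on $L\log\log\log L$. By Theorem~\ref{thm:main}, no such estimate holds for general monotone approaches.

Two questions are left open. The class $L\log L$ is sufficient for every monotone approach (Section~\ref{sec:weak}), and we do not know whether $L\log\log L$ is. Also, the counterexample does not apply to the particular curve $(r,r^2,r^3,\ldots)$.

We use the following notation. Haar probability measure on $\T^\infty$ is $m_\infty$. Products and inequalities between vectors are taken componentwise. For $r\in[0,1]^\infty$, $P_r$ is convolution with the product Poisson measure $\nu_r$, whose Fourier coefficients are $\prod_nr_n^{|\gamma_n|}$; thus $P_rP_{r'}=P_{rr'}$. The same symbol is used on finite-dimensional tori, where a scalar subscript means that all radii are equal. For $0<p<\infty$, $H^p(\T^\infty)$ is the closure of the analytic polynomials in $L^p$, and $H^\infty=H^2\cap L^\infty$. Put $X_p=\ell^2$ for $p<\infty$ and $X_\infty=c_0$. Each $f\in H^p$ has a holomorphic extension to $\D^\infty\cap X_p$, also written $f$, which is bounded by $\|f\|_\infty$ when $p=\infty$; see \cite{CG} and \cite[Chapters 5 and 13]{DGMS}. Finally, $c$ and $C$ are positive absolute constants.

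\section{The endpoint: a counterexample along a monotone approach}

This section is devoted to the following result.

\begin{theorem}\label{thm:main}
Let $\alpha_n>0$ and $\alpha_n\to0$, and put $r_n^{(s)}=1-e^{-\alpha_ns}$ for $n,s\ge1$. Let $\omega:[0,\infty)\to[1,\infty)$ be a Borel function with $\omega(t)=o(\log\log t)$ as $t\to\infty$. Then there is $g\ge0$ such that $g\,\omega(g)\in L^1(\T^\infty)$ and
\[
 \limsup_{s\to\infty}P_{r^{(s)}}g=\infty\quad\text{almost everywhere.}
\]
Moreover, $W_N\ge c\log N/\log\log N$ for $N\ge3$.
\end{theorem}

We first construct functions with small integral and large maximal function for resampling operators on a cube. We then transfer them to the torus and combine them.

\subsection{Construction for resampling operators}

Give $[0,1]^d$ Lebesgue measure $|\cdot|$, and let $\E_i$ denote integration in the $i$th variable. For $\rho\in[0,1]^d$ put
\[
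 T_\rho=\prod_{i=1}^d\bigl(\rho_iI+(1-\rho_i)\E_i\bigr).
\]
Call a triple $(a,H,N)$ \emph{admissible} if there are a dimension $d$, a Borel function $f:[0,1]^d\to[0,H]$, and vectors $\rho^1\ge\cdots\ge\rho^N$ in $[0,1]^d$ such that
\begin{equation}\label{eq:adm}
 \int f\le a,\qquad \max_{1\le k\le N}T_{\rho^k}f\ge1\quad\text{at every point.}
\end{equation}
If $a\le H$, we may assume that
\begin{equation}\label{eq:flat}
 f=H\one_F,\qquad |F|=a/H.
\end{equation}
Indeed, a suitable convex combination of $f$ and the constant $H$ dominates $f$ and has integral $a$. After this replacement, add a variable $w$, put $F=\{(x,w):Hw<f(x)\}$, and give $w$ the parameter $0$ in every $\rho^k$.

\begin{proposition}\label{prop:step}
Let $(a,H,N)$ be admissible, where $0<a\le1$ and $H\ge100$. Then $(a-a^2/25,\,2H^2/a,\,N')$ is admissible for some $N'\le163N/a$.
\end{proposition}

\begin{proof}
Take $f$ and $\rho^k$ satisfying \eqref{eq:adm} and \eqref{eq:flat}, and set
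\[
 H'=\frac{2H^2}a,\qquad b=\frac a5,\qquad \ell=\frac{a}{(1-b)H}.
\]
Since $\ell\le b/16$, there is an integer $L$ such that $\beta=L\ell$ lies in $[b/16,b/8]$. Choose disjoint intervals $I_1,\ldots,I_L\subset[0,1]$ of length $\ell$, with union $B$. In the variables $y\in[0,1]$ and $x_0,\ldots,x_L\in[0,1]^d$, define
\[
 \Phi=\frac{2(1-b)}a\,f(x_0)\sum_{i=1}^L\one_{I_i}(y)f(x_i),
 \qquad
 E=\{y\in B\}\cup\bigcup_{i=1}^L\{x_i\in F\}.
\]
Then $0\le\Phi\le H'$, and $\Phi$ vanishes outside $E$. Since $L|F|=(1-b)\beta$,
\[
 |E|=1-(1-\beta)(1-|F|)^L\ge1-e^{-(2-b)\beta}
 \ge(2-b)\beta-2\beta^2\ge\Bigl(2-\frac{5b}4\Bigr)\beta.
\]
In particular $|E|\ge\beta\ge a/80$. As $1-b\le(1-5b/8)(1-3b/8)$, we also get
\begin{equation}\label{eq:cost}
 \int\Phi=2(1-b)\beta a\le a_*|E|,
 \qquad a_*:=a\Bigl(1-\frac{3b}8\Bigr)=a-\frac{3a^2}{40}.
\end{equation}

We claim that if $a_*\le A\le a$ and $(A,H',K)$ is admissible, then so is
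\begin{equation}\label{eq:claim}
 \bigl((1-|E|)A+|E|a_*,\ H',\ K+2N\bigr).
\end{equation}
Let $g$ and $\sigma^1\ge\cdots\ge\sigma^K$ witness the admissibility of $(A,H',K)$, with $\int g=A$. Using a new group of variables $v$ for $g$, put
\[
 G=\one_{E^c}\,g(v)+\Phi
 =g(v)\one_{B^c}(y)\prod_{i=1}^L\Bigl(1-\frac{f(x_i)}H\Bigr)+\Phi.
\]
We have $0\le G\le H'$, and \eqref{eq:cost} gives the required bound on $\int G$. Use the following parameter vectors, row by row:
\[
\begin{array}{c|cccc|l}
 &v&y&x_0&\text{each of }x_1,\ldots,x_L&\\ \hline
 \text{stage 1}&\sigma^k&1&1&1&k=1,\ldots,K\\
 \text{stage 2}&0&1/2&\rho^k&1&k=1,\ldots,N\\
 \text{stage 3}&0&1/2&0&\rho^k&k=1,\ldots,N
\end{array}
\]
They form a non-increasing sequence of length $K+2N$. Write $T$ for the corresponding operators. We check that $TG\ge1$ at every point for at least one of them.

In stage 1, $TG\ge T_{\sigma^k}g(v)$ on $E^c$. This takes care of $E^c$.

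In stage 2,
\[
 TG\ge T\Phi=\frac{1-b}a\,T_{\rho^k}f(x_0)\sum_{i=1}^L\bigl(\one_{I_i}(y)+\ell\bigr)f(x_i).
\]
If $x_i\in F$ for some $i\ge1$, this is at least $T_{\rho^k}f(x_0)$, because $(1-b)\ell H=a$. Hence it is at least $1$ for some $k$.

At every remaining point, $y\in I_j$ for some $j$. Put $u_i=T_{\rho^k}f(x_i)\in[0,H]$. In stage 3,
\[
 TG=\frac{A(1-\beta)}2\prod_{i=1}^L\Bigl(1-\frac{u_i}H\Bigr)
 +a\sum_{i=1}^L\frac{u_i}H+(1-b)u_j.
\]
The product is at least $1-\sum_iu_i/H$. Also $b\le A(1-\beta)/2\le a$, since $37a/40\le A\le a$ and $\beta\le1/40$. Therefore $TG\ge b+(1-b)u_j$, which is at least $1$ for some $k$. This proves the claim.

Start with $A=a$ and $K=N$, and apply \eqref{eq:claim} $J=\lceil80/a\rceil$ times. Each application multiplies $A-a_*$ by $1-|E|\le1-a/80$ and leaves the height $H'$ unchanged. At the end,
\[
 A\le a-(1-e^{-1})\frac{3a^2}{40}\le a-\frac{a^2}{25},
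\]
and the length is $(1+2J)N\le163N/a$.
\end{proof}

\begin{corollary}\label{cor:iterate}
For each $k\ge0$ there is an admissible triple $(a_k,H_k,N_k)$ with
\[
 a_k\le\frac{25}{k+25},\qquad H_k=100^{3^k},\qquad N_k\le163^k\,k!.
\]
\end{corollary}

\begin{proof}
The constant function $1$ shows that $(1,100,1)$ is admissible. Let $a_0=1$ and $a_{k+1}=a_k-a_k^2/25$. Then $1/a_{k+1}-1/a_k=1/(25-a_k)$, so $1+k/25\le1/a_k\le k+1$. Since $2H_k^2/a_k\le H_k^3=H_{k+1}$, the result follows from Proposition~\ref{prop:step} by induction.
\end{proof}

\subsection{Transfer to Poisson operators}

The transfer rests on the fact that a long product of independent square waves is almost an eigenfunction of the Poisson semigroup.

\begin{lemma}\label{lem:parity}
Let $V=(\mathbb Z/2\mathbb Z)^h$ carry the uniform measure, and let $\sigma\in[0,1]$ and $\delta>0$. There are a finite set $\Lambda$, a number $t>0$, and a measure-preserving Borel map $\varphi:\T^\Lambda\to V$ such that
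\[
 \|P_{e^{-t}}(\chi\circ\varphi)-\sigma\,\chi\circ\varphi\|_2<\delta
\]
for every nontrivial character $\chi$ of $V$.
\end{lemma}

\begin{proof}
By changing $\sigma$ slightly, we may assume $0<\sigma<1$. Let $\psi(e^{i\theta})$ be $1$ for $0\le\theta<\pi$ and $-1$ for $\pi\le\theta<2\pi$. The function
\[
 \kappa(t)=\langle P_{e^{-t}}\psi,\psi\rangle
 =\frac8{\pi^2}\sum_{j=1,3,5,\ldots}\frac{e^{-jt}}{j^2}
\]
decreases from $1$ to $0$, and $-\kappa'(t)=4\pi^{-2}\log\coth(t/2)$. Hence $-\log\kappa(t)\sim4\pi^{-2}t\log(1/t)$ as $t\downarrow0$, and so
\begin{equation}\label{eq:ratio}
 \frac{\log\kappa(2t)}{\log\kappa(t)}\longrightarrow2\qquad(t\downarrow0).
\end{equation}
Take $\Lambda=V\times\{1,\ldots,n\}$, and let $\varphi(z)$ be the sum of $v$ over all $(v,j)\in\Lambda$ with $\psi(z_{v,j})=-1$. For nontrivial $\chi$,
\[
 \chi\circ\varphi(z)=\prod_{(v,j):\,\chi(v)=-1}\psi(z_{v,j})
\]
has exactly $D=2^{h-1}n$ factors. Each such function has mean zero, so $\varphi$ preserves measure. Choose $t$ with $\kappa(t)^D=\sigma$. The square of the norm in the statement is then $\kappa(2t)^D-\sigma^2$. As $n\to\infty$ we have $t\to0$, and this quantity tends to $0$ by \eqref{eq:ratio}.
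\end{proof}

\begin{proposition}\label{prop:transfer}
Let $r^{(s)}$ be as in Theorem~\ref{thm:main}, and let $(a,H,N)$ be admissible with $a\le H$. For all $\varepsilon>0$ and $S_0\ge1$ there are a Borel set $\Omega\subset\T^\infty$ and integers $s_1>\cdots>s_N\ge S_0$ such that
\[
 H\,m_\infty(\Omega)\le2a,\qquad
 m_\infty\Bigl(\max_{1\le k\le N}P_{r^{(s_k)}}(H\one_\Omega)>\frac12\Bigr)>1-\varepsilon.
\]
\end{proposition}

\begin{proof}
Take $F$ and $\rho^k$ as in \eqref{eq:adm} and \eqref{eq:flat}. Approximate $F$ in measure by a union $F'$ of dyadic cubes of side $2^{-h}$, and put $f=H\one_{F'}$. The operators $T_\rho$ are $L^1$ contractions. We can therefore arrange that $\int f\le2a$ and that $\max_kT_{\rho^k}f>3/4$ outside a set of measure less than $\varepsilon/3$. Regard $f$ as a function on $V^d$, where $V=(\mathbb Z/2\mathbb Z)^h$. On this group, $T_\rho$ multiplies the character $\chi=(\chi_1,\ldots,\chi_d)$ by $\prod_{i:\chi_i\ne1}\rho_i$.

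Write $\rho^k=\sigma^1\cdots\sigma^k$ with $\sigma^j\in[0,1]^d$. For $j\le N$ and $i\le d$, apply Lemma~\ref{lem:parity} to $\sigma^j_i$ and a small $\delta$, obtaining $\Lambda_{j,i}$, $t_{j,i}$, and $\varphi_{j,i}$. Let $\Lambda$ be the disjoint union of the sets $\Lambda_{j,i}$. The map
\[
 \varphi=\Bigl(\sum_{j=1}^N\varphi_{j,i}\Bigr)_{i=1}^d:\T^\Lambda\longrightarrow V^d
\]
preserves measure. Define $R^k\in[0,1]^\Lambda$ on $\Lambda_{j,i}$ to be $e^{-t_{j,i}}$ if $j\le k$, and $1$ if $j>k$. The factors of $\chi\circ\varphi=\prod_{j,i}\chi_i\circ\varphi_{j,i}$ are bounded by $1$ and depend on disjoint sets of variables. Replacing their Poisson integrals one at a time gives
\[
 \|P_{R^k}(\chi\circ\varphi)-(T_{\rho^k}\chi)\circ\varphi\|_2\le Nd\delta.
\]
Since $f$ is a fixed finite combination of characters, we can fix $\delta$ so small that $G=f\circ\varphi$ satisfies $\max_kP_{R^k}G>2/3$ outside a set of measure less than $2\varepsilon/3$. The map $R\mapsto P_RG$ is continuous from $[0,1]^\Lambda$ into $L^2$. Consequently,
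\begin{equation}\label{eq:stable}
 \max_kP_{\widetilde R^k}G>\tfrac12\quad\text{outside a set of measure less than }\varepsilon
\end{equation}
whenever each $\widetilde R^k$ is close enough to $R^k$.

It remains to obtain such vectors from the given approach. Let $\tau>0$ and $D_N=0$. For $j=N,N-1,\ldots,1$ in turn, assign to the elements $\lambda\in\bigcup_i\Lambda_{j,i}$ distinct unused coordinates $n(\lambda)$ with $\alpha_{n(\lambda)}D_j<\tau$. This is possible because $\alpha_n\to0$. Then choose an integer $D_{j-1}>D_j$ with $\alpha_{n(\lambda)}D_{j-1}>1/\tau$ for all these $\lambda$. For an integer $S\ge S_0$, set
\[
 s_k=S+D_k,\qquad
 q_\lambda=\bigl\lceil t_{j,i}\,e^{\alpha_{n(\lambda)}S}\bigr\rceil,\qquad
 \widetilde R^k_\lambda=\bigl(r^{(s_k)}_{n(\lambda)}\bigr)^{q_\lambda}
 \qquad(\lambda\in\Lambda_{j,i}).
\]
As $S\to\infty$,
\[
 \widetilde R^k_\lambda\longrightarrow\exp\bigl(-t_{j,i}\,e^{-\alpha_{n(\lambda)}D_k}\bigr).
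\]
Here $\alpha_{n(\lambda)}D_k<\tau$ if $j\le k$, and $\alpha_{n(\lambda)}D_k>1/\tau$ if $j>k$. Thus \eqref{eq:stable} holds if we take $\tau$ small and then $S$ large.

The map $Q(z)=(z_{n(\lambda)}^{q_\lambda})_{\lambda\in\Lambda}$ from $\T^\infty$ to $\T^\Lambda$ preserves measure. Comparison of Fourier coefficients gives $P_{r^{(s_k)}}(G\circ Q)=(P_{\widetilde R^k}G)\circ Q$. The set $\Omega$ defined by $G\circ Q=H\one_\Omega$ therefore has the required properties.
\end{proof}

\subsection{Construction of the divergent function}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use the triples of Corollary~\ref{cor:iterate}. For fixed $j\ge1$, we have $\log\log(jH_k)\sim k\log3$ as $k\to\infty$. We can therefore choose $k=k(j)$ with
\[
 2a_k\,j\,\omega(jH_k)\le2^{-j}.
\]
Apply Proposition~\ref{prop:transfer} with $\varepsilon=2^{-j}$ and $S_0=j$ to obtain $\Omega_j$, and put $g_j=jH_{k(j)}\one_{\Omega_j}$. Then
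\[
 \int g_j\,\omega(g_j)\,dm_\infty\le2^{-j},\qquad
 m_\infty\Bigl(\sup_{s\ge j}P_{r^{(s)}}g_j\le\frac j2\Bigr)<2^{-j}.
\]
Let $g=\sup_jg_j$. Since $\sum_jm_\infty(\Omega_j)<\infty$, the supremum is attained almost everywhere, and hence $\int g\,\omega(g)\,dm_\infty\le1$. By positivity and the Borel--Cantelli lemma, almost every point satisfies $\sup_{s\ge j}P_{r^{(s)}}g>j/2$ for all large $j$. This proves the first assertion.

Proposition~\ref{prop:transfer} with $\varepsilon=1/2$ also gives $W_{N_k}\ge1/(8a_k)\ge k/200$. Since $W_N$ is non-decreasing, $W_1\ge1$, and $N_k\le(163k)^k$, the second assertion follows.
\end{proof}

\section{Positive results for all monotone approaches}

Given a monotone approach, write $Mg=\sup_s|P_{r^{(s)}}g|$.

\subsection{The weak type constant for \texorpdfstring{$N$}{N} radius vectors}\label{sec:weak}

For bounded $g\ge0$, put $\Ent(g)=\int g\log g\,dm_\infty$. The next lemma combines Rota's dilation, in the form used in \cite{SLZ}, with a known form of Doob's $L\log L$ inequality that retains the initial value; compare \cite{ABPST}.

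\begin{lemma}\label{lem:entropy}
If $\rho^1\ge\cdots\ge\rho^N$ in $[0,1]^\infty$ and $g\ge0$ is bounded, then
\[
 \Bigl\|\max_kP_{\rho^k}g\Bigr\|_1\le2\bigl(\|g\|_1+\Ent(g)-\Ent(P_{\rho^N}g)\bigr).
\]
\end{lemma}

\begin{proof}
By adding a small constant, we may assume $\inf g>0$. Write $\rho^k=\sigma^1\cdots\sigma^k$ with $\sigma^k\in[0,1]^\infty$, and put $\rho^0=(1,1,\ldots)$. Let $Z_0,U_1,\ldots,U_N$ be independent, with laws $m_\infty,\nu_{\sqrt{\sigma^1}},\ldots,\nu_{\sqrt{\sigma^N}}$. Set $Z_k=Z_0U_1\cdots U_k$ and $Y_k=(P_{\sqrt{\rho^k}}\,g)(Z_k)$. Each $Z_k$ is Haar distributed and independent of $(U_1,\ldots,U_N)$, and Poisson measures are symmetric. Hence
\[
 Y_k=\E[g(Z_0)\mid Z_k,\ldots,Z_N],\qquad
 P_{\rho^k}g(Z_0)=\E[Y_k\mid Z_0].
\]
Thus $Y_N,\ldots,Y_0$ is a martingale, and the norm to be estimated is at most $\E Y^*$, where $Y^*=\max_{0\le k\le N}Y_k$. Optional stopping gives
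\[
 \lambda\,\mathbb P(Y_N\le\lambda<Y^*)\le\E[Y_0;\,Y_N\le\lambda<Y^*].
\]
Divide by $\lambda$, integrate, and use $x\log(y/x)\le y/e$ to obtain
\[
 \E Y^*-\|g\|_1\le\E\,Y_0\log\frac{Y^*}{Y_N}
 \le\frac1e\,\E Y^*+\E\,Y_0\log\frac{Y_0}{Y_N}.
\]
The last term equals $\Ent(g)-\Ent(P_{\sqrt{\rho^N}}\,g)$. By Jensen's inequality it is at most $\Ent(g)-\Ent(P_{\rho^N}g)$. Since $1-1/e\ge1/2$, the lemma follows.
\end{proof}

As $\Ent\ge-1/e$, monotone convergence gives
\[
 \|Mg\|_1\le1+2\int|g|(1+\log^+|g|)\,dm_\infty.
\]
For $g\in L\log L$, apply this to $\lambda g\one_{\{|g|>K\}}$, and let $K\to\infty$ and then $\lambda\to\infty$. It follows that $\|M(g\one_{\{|g|>K\}})\|_1\to0$. Since bounded functions are covered by \cite{SLZ}, we get $P_{r^{(s)}}g\to g$ almost everywhere for $g\in L\log L$. This is the classical endpoint of Rota's theorem; see \cite{Burkholder}.

To estimate $W_N$, we use a dyadic decomposition of Rademacher--Menshov type in which the entropy terms telescope.

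\begin{theorem}\label{thm:logN}
For $N\ge2$, one has $W_N\le C\log N$.
\end{theorem}

\begin{proof}
We may assume $N=2^n$. List the radius vectors in decreasing order as $\rho^k=\sigma^1\cdots\sigma^k$. Let $g\ge0$ and $E=\{\max_kP_{\rho^k}g>1\}$. It is enough to prove that
\begin{equation}\label{eq:goal}
 m_\infty(E)\ge\tfrac12\quad\Longrightarrow\quad\|g\|_1\ge c/n.
\end{equation}
This reduction is the translation argument of \cite{Stein}. If $m_\infty(E)>0$, the union of $\lceil1/m_\infty(E)\rceil$ independent random translates of $E$ has expected measure at least $1-1/e$. Applying \eqref{eq:goal} to the sum of suitable translates of $g$ then gives $2\|g\|_1/m_\infty(E)\ge c/n$.

Assume $m_\infty(E)\ge1/2$. Put $K_{j,k}=P_{\sigma^{j+1}\cdots\sigma^k}$ for $j<k$, and $K_{k,k}=I$. Define
\[
 v_k=\min(P_{\rho^k}g,1),\qquad F_1=v_1,\qquad F_k=v_k-K_{k-1,k}v_{k-1}\quad(k\ge2).
\]
Then $0\le F_k\le1$ and $v_k=\sum_{j\le k}K_{j,k}F_j$. With $\mu=\sum_j\|F_j\|_1=\|v_N\|_1\le\|g\|_1$, we have
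\begin{equation}\label{eq:trivial}
 \tfrac12\le\Bigl\|\max_kv_k\Bigr\|_1\le N\mu.
\end{equation}
For a dyadic interval $J\subset\{1,\ldots,N\}$ and $k\in J$, set
\[
 v_k^J=\sum_{j\in J,\ j\le k}K_{j,k}F_j,\qquad
 G_J=v^J_{\max J},\qquad
 A_J=\Bigl\|\max_{k\in J}v_k^J\Bigr\|_1.
\]
Let $J'$ and $J''$ be the left and right halves of $J$, and put $l=\max J'$ and $G=K_{l,\max J}G_{J'}$. For $k\in J''$ we have $v_k^J=K_{l,k}G_{J'}+v_k^{J''}$. Lemma~\ref{lem:entropy} therefore gives
\[
 A_J\le A_{J'}+A_{J''}+2\bigl(\|G_{J'}\|_1+\Ent(G_{J'})-\Ent(G)\bigr).
\]
Also $G_J=G+G_{J''}$, so the convexity of $x\log x$ gives
\[
 \Ent(G_J)\le\Ent(G)+\Ent(G_{J''})+(\log2)\|G_J\|_1.
\]
Hence $\Theta_J=A_J+2\Ent(G_J)$ satisfies
\[
 \Theta_J\le\Theta_{J'}+\Theta_{J''}+4\|G_J\|_1.
\]
For a singleton, $\Theta_{\{j\}}\le\|F_j\|_1$, because $F_j\le1$. In each of the $n$ other generations, the norms $\|G_J\|_1$ add up to $\mu$. Thus
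\[
 \Bigl\|\max_kv_k\Bigr\|_1+2\Ent(v_N)\le(4n+1)\mu.
\]
By Jensen's inequality and \eqref{eq:trivial}, $\Ent(v_N)\ge\mu\log\mu\ge-\mu\log(2N)$. We conclude that $1/2\le(4n+1+2\log(2N))\mu$, which proves \eqref{eq:goal}.
\end{proof}

\subsection{Hardy spaces and non-tangential regions}

Let $\varrho(z,w)=|z-w|/|1-\overline wz|$ be the pseudohyperbolic distance on $\D$. Fix $0<p\le\infty$, a monotone approach contained in $X_p$, and a sequence of apertures $\eta\in[0,1)^\infty$. For $\zeta\in\T^\infty$ define
\[
 \Gamma_s(\zeta)=\bigl\{z\in\D^\infty\cap X_p:\ \varrho(z_n,r_n^{(s)}\zeta_n)\le\eta_n\text{ for all }n\bigr\},
\]
and put $\mathcal Nf(\zeta)=\sup_s\sup_{z\in\Gamma_s(\zeta)}|f(z)|$. The choice $\eta=0$ is the radial approach itself. Suprema over these regions are measurable in $\zeta$, since $\Gamma_s(\zeta)=\zeta\,\Gamma_s(1,1,\ldots)$, the space $X_p$ is separable, and $f$ is continuous on $\D^\infty\cap X_p$.

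\begin{theorem}\label{thm:hardy}
The following conditions are equivalent:
\begin{enumerate}[label=\rm(\arabic*)]
\item for every $f\in H^p(\T^\infty)$ and almost every $\zeta\in\T^\infty$,
\[
 \lim_{s\to\infty}\ \sup_{z\in\Gamma_s(\zeta)}|f(z)-f(\zeta)|=0;
\]
\item $\eta\in X_p$.
\end{enumerate}
If $p<\infty$ and $\eta\in\ell^2$, then $\|\mathcal Nf\|_p^p\le4K^2\|f\|_p^p$ for $f\in H^p$, where $K=\prod_n(1-\eta_n^2)^{-1}$. For $\eta=0$, the constant $4K^2$ can be replaced by $e$.
\end{theorem}

The implication (2)$\Rightarrow$(1) follows from \eqref{eq:SLZ} by the classical device of Hardy and Littlewood of passing to a small power of $|f|$.

\begin{proof}
\emph{Sufficiency for $p<\infty$.} We use the point evaluation estimate
\[
 |F(w)|^q\le\|F\|_q^q\prod_n(1-|w_n|^2)^{-1},\qquad 0<q<\infty,
\]
for $F\in H^q$ depending on finitely many variables. It follows by iterating the one-variable estimate; see \cite{CG}. Let $f$ be an analytic polynomial, and let $F$ be its composition with the coordinatewise M\"obius map sending $0$ to $r^{(s)}\zeta$. This map carries Haar measure to the Poisson measure at $r^{(s)}\zeta$, so
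\begin{equation}\label{eq:sub}
 |f(z)|^q\le K\,P_{r^{(s)}}(|f|^q)(\zeta),\qquad z\in\Gamma_s(\zeta).
\end{equation}
Take $q=p/u$ with $u>1$, and apply \eqref{eq:SLZ} in $L^u$. This gives
\begin{equation}\label{eq:NT}
 \|\mathcal Nf\|_p^p\le\Bigl(\frac{Ku}{u-1}\Bigr)^u\|f\|_p^p.
\end{equation}
Convergence in $H^p$ implies pointwise convergence on $\D^\infty\cap\ell^2$, so Fatou's lemma extends \eqref{eq:NT} to $H^p$. The stated constants come from $u=2$ and, when $K=1$, from $u\to\infty$.

For an analytic polynomial $Q$, the limit in (1) is zero everywhere. Hence the upper limit for $f$ is at most $\mathcal N(f-Q)+|f-Q|$. This can be made arbitrarily small in $L^p$, which proves (1).

\emph{Sufficiency for $p=\infty$.} Suppose first that $\eta$ has finite support. Every $f\in H^\infty$ is a limit of analytic polynomials, both in $L^2$ and pointwise on $\D^\infty\cap c_0$. To see this, approximate $f((1-1/k)(z_1,\ldots,z_k,0,\ldots))$ uniformly to within $1/k$. Therefore \eqref{eq:NT} with exponent $2$ holds for $f\in H^\infty$ and regions in $c_0$, and (1) follows as before.

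Now let $\eta\in c_0$ and $0<\varepsilon<1$, and choose $n_0$ with $\eta_n\le\varepsilon$ for $n>n_0$. For $z\in\Gamma_s(\zeta)$, let $z'$ be obtained by replacing $z_n$ with $r_n^{(s)}\zeta_n$ for $n>n_0$. The Schwarz--Pick lemma on finite sections, together with the continuity of $f$, gives $|f(z)-f(z')|\le2\varepsilon\|f\|_\infty$. The points $z'$ are covered by the case of finite support. Thus the upper limit in (1) is at most $2\varepsilon\|f\|_\infty$ almost everywhere, and $\varepsilon$ is arbitrary.

\emph{Necessity for $p<\infty$.} If $\eta\notin\ell^2$, choose a nonnegative $b\in\ell^2$ with $\sum_nb_n\eta_n=\infty$. By Khinchin's inequality, $f(z)=\sum_nb_nz_n$ belongs to $H^p$. Fix $s$ and $\zeta$. We have $r_n^{(s)}\le1/2$ for all large $n$. Adding $\eta_n/4$ to any finite number of these coordinates of $r^{(s)}\zeta$ gives a point of $\Gamma_s(\zeta)$. Hence $f$ is unbounded on every $\Gamma_s(\zeta)$.

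\emph{Necessity for $p=\infty$.} Suppose that $\eta_n\ge\varepsilon>0$ for infinitely many $n$. We construct disjoint finite sets $J_k$ of coordinates, integers $s_1<s_2<\cdots$, and analytic polynomials $f_k$ in the variables of $J_1\cup\cdots\cup J_k$, with $\|f_k\|_\infty<1$. Start with $f_0=0$.

Given $f_{k-1}$, put $w_k=1-|f_{k-1}|$ on $\T^\infty$. Approximate the positive continuous function $3w_k/8$ uniformly by a trigonometric polynomial, and multiply by a monomial. This yields an analytic polynomial $Q_k$ in the variables of $J_1\cup\cdots\cup J_{k-1}$ such that
\[
 w_k/4\le|Q_k|\le w_k/2\quad\text{on }\T^\infty.
\]
Choose $s_k$ so large that, for all $\zeta$, both $f_{k-1}$ and $Q_k$ change by at most $1/k$ when $\zeta$ is replaced by $r^{(s_k)}\zeta$. Let $J_k$ consist of $4^k$ unused coordinates $n$ with $\eta_n\ge\varepsilon$ and $r_n^{(s_k)}\le\varepsilon/4$. Put
\[
 h_k(z)=4^{-k}\sum_{n\in J_k}z_n,\qquad f_k=f_{k-1}+Q_kh_k.
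\]
Then $w_{k+1}\ge w_k(1-|h_k|/2)>0$, so the construction continues.

Since $\|h_k\|_2=2^{-k}$, we have $\sum_k|h_k|<\infty$ almost everywhere. It follows that $\inf_kw_k>0$ almost everywhere, and that $f_k$ converges almost everywhere and in $L^2$ to some $f\in H^\infty$. This function depends only on the variables of $\bigcup_kJ_k$.

Given $\zeta$, let $z^k$ have the coordinates $\varepsilon/2$ on $J_k$, $0$ on $J_l$ for $l>k$, and $r_n^{(s_k)}\zeta_n$ elsewhere. By monotonicity, $r_n^{(s_k)}\le\varepsilon/4$ on every $J_l$ with $l\ge k$, so $z^k\in\Gamma_{s_k}(\zeta)$. Only finitely many of the variables of $f$ are nonzero at $z^k$, and $h_l(z^k)=0$ for $l>k$. Therefore
\[
 f(z^k)=f_{k-1}(r^{(s_k)}\zeta)+\frac\varepsilon2\,Q_k(r^{(s_k)}\zeta).
\]
Consequently, $\liminf_k|f(z^k)-f(\zeta)|\ge(\varepsilon/8)\inf_kw_k(\zeta)>0$ almost everywhere, and (1) fails.
\end{proof}

\begin{corollary}\label{cor:pluri}
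Let $g\in L^1(\T^\infty)$, and suppose that $\widehat g(\gamma)=0$ unless $\gamma\ge0$ or $\gamma\le0$. For every monotone approach,
\[
 m_\infty(Mg>\lambda)\le\frac C\lambda\|g\|_1\qquad(\lambda>0),
\]
and $P_{r^{(s)}}g\to g$ almost everywhere.
\end{corollary}

\begin{proof}
First let $g=f+\overline h$, where $f$ and $h$ are analytic polynomials and $h(0)=0$. On each circle $\{e^{it}\zeta\}$, the function $f$ is the Riesz projection of $g$. Kolmogorov's inequality and Fubini's theorem give $\|f\|_{L^{1,\infty}}+\|h\|_{L^{1,\infty}}\le C\|g\|_1$. By subharmonicity in each variable, $(Mf)^{1/2}\le M(|f|^{1/2})$, and likewise for $h$. By \eqref{eq:SLZ} and real interpolation, $M$ is bounded on $L^{2,\infty}$ with an absolute constant. This proves the inequality for polynomials. Fej\'er means in finitely many variables show that these polynomials are dense in the stated subspace of $L^1$. The inequality extends by density, and it implies almost everywhere convergence in the usual way.
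\end{proof}

\end{document}
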